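\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{{\rm H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uX}{\underline{X}}
\newcommand{\g}[1]{\langle #1\rangle}

\title{Infinitesimal Bloch Regulator for Arbitrary Thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
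Let $\uX\hookrightarrow X$ be a closed subscheme defined by a nil ideal. \"Unver constructed explicit regulators on the second cohomology of the infinitesimal Bloch complex $\Gamma_X^\circ(2)$, when $X$ is of finite type over a field of characteristic 0, $\uX$ is smooth, and the ideal is square-zero and locally free on $\uX$. We remove all of these hypotheses. For every scheme over $\Q$, and more generally for every scheme without small residue fields, an explicit dilogarithm identifies the whole complex $\Gamma_X^\circ(2)$ with the infinitesimal Deligne-Vologodsky complex in the derived category. This dilogarithm does not depend on a splitting. We recover \"Unver's regulators and compare them with the Chern character. We also show that Andr\'e-Quillen homology is the correct target for all square-zero ideals, but not for all nilpotent ideals.
\end{abstract}

\maketitle

\section{Introduction}

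Bloch's regulator maps $K_2$ of a smooth complex curve to Deligne cohomology, and is computed by integrating the forms $\log f\cdot d\log g$ \cite{bloch}. \"Unver \cite{unv} found an infinitesimal counterpart of this map. For a closed subscheme $\uX\hookrightarrow X$ defined by a nilpotent sheaf of ideals $\cI$, he considers the part
$$
\Gamma_X^\circ(2):\quad B_2^\circ(\cO_X)\xrightarrow{\delta^\circ}(\Lambda^2\cO_X^\times)^\circ
$$
of the weight two Bloch complex which vanishes on $\uX$. Replacing the second term by the image of $\delta^\circ$ gives a subcomplex $F\Gamma_X^\circ(2)$. He assumes that $X$ is of finite type over a field $k$ of characteristic 0, that $\uX$ is smooth over $k$, that $\cI^2=0$, and that $\cI$ is locally free on $\uX$. His main theorem then gives regulators
\begin{align*}
\rho_1&:\rH^2(X,\Gamma_X^\circ(2))\to \rH^0(X,(\Omega^1_X/d\cO_X)^\circ),\\
\rho_2&:\ker(\rho_1)=\rH^2(X,F\Gamma_X^\circ(2))\xrightarrow{\sim}\rH^1(X,D_1(\cO_X)),
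\end{align*}
where $D_1$ is the first Andr\'e-Quillen homology. The construction depends on the hypotheses. Smoothness provides local splittings $\tau$. Each splitting gives a branch $\ell i_{2,\tau}$ of the dilogarithm, by a cubic formula which needs $\cI^2=0$. An example in \cite[\S5]{unv} shows that these branches need not glue if $\cI$ is not locally free.

Additive dilogarithms go back to Cathelineau \cite{cat1} and Bloch-Esnault \cite{be}. The rings $k[t]/(t^m)$ are treated in \cite{unv1}, and curves over them, in weight three, in \cite{unv3}. For a split nilpotent ideal in a local ring, the cohomology groups of the infinitesimal Bloch complex can also be found abstractly, from the theorems of Goodwillie \cite{good} and of Suslin and Mirzaii \cite{sus,mir}. This by itself gives no formula, and does not determine the complex. We know of no earlier regulator on this complex for a general thickening.

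We construct one here. Let $A$ be a local ring with a nil ideal $I$. For the moment, suppose that $A$ contains $\Q$. The main idea is to present $A$ as a quotient of the group algebra $P=\Q[A^\times]$, whose basis elements we write as $\g{u}$. Let $J\subseteq\fa$ be the kernels of the maps from $P$ to $A$ and to $A/I$. If $a\equiv b$ modulo $I$ and $b(1-b)$ is a unit, put
\begin{equation}\label{formula}
\ell(a,b):=\int_{\g{b}}^{\g{a}}\log\Big(\frac{1-z}{\g{1-b}}\Big)\frac{dz}{z}\ \in\ \fa^2/J^2 .
\end{equation}
The integral is a finite sum, since $\g{a}-\g{b}$ is nilpotent in $P/J^2$. We prove that $[a]-[b]\mapsto\ell(a,b)$ defines an isomorphism
\begin{equation}\label{introiso}
B_2^\circ(A)\xrightarrow{\ \sim\ }\frac{\fa^2/J^2}{{\rm span}_\Q\{\log\g{u}\cdot\log\g{v}\ :\ u,v\in 1+I\}} .
\end{equation}

The complex $\fa^2/J^2\to\fa\Omega^1_P/J\Omega^1_P$ is a model of the infinitesimal Deligne-Vologodsky complex $\cD_X^\circ(2)$. We recall this complex in \S\ref{complexes}, and show that its first cohomology is killed by passing to a suitable thickening. In \S\ref{reg}, we deduce the five-term relation for $\ell$ from this, and prove that (\ref{introiso}) is surjective. In \S\ref{cyc}, we prove injectivity. Only this step uses $K$-theory, and cdh descent is what allows $A/I$ to be singular. As no choices are made, the construction sheafifies and gives the main theorem.

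\begin{theorem}\label{main}
Let $X$ be a scheme over $\Q$ or, more generally, a scheme all of whose residue fields have more than $32$ elements. Let $\uX\hookrightarrow X$ be a closed subscheme whose sheaf of ideals $\cI$ consists of locally nilpotent sections. Then the dilogarithm \eqref{formula} defines an isomorphism
$$
\Gamma_X^\circ(2)\simeq\cD_X^\circ(2)
$$
in the derived category of Zariski sheaves on $X$. In particular, if $\cH^1$ and $\cH^2$ are the cohomology sheaves of $\cD_X^\circ(2)$, there are regulators
$$
\rho_1:\rH^2(X,\Gamma_X^\circ(2))\to\rH^0(X,\cH^2),\qquad
\rho_2:\rH^2(X,F\Gamma_X^\circ(2))\to\rH^1(X,\cH^1).
$$
The kernel of $\rho_1$ is the source of $\rho_2$, and $\rho_2$ is bijective. All of these maps are functorial in $(X,\uX)$.
\end{theorem}

The targets are related to those of \cite{unv} as follows.

\begin{corollary}\label{corAQ}
Suppose that $X$ is a scheme over $\Q$.

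{\rm (i)} If $\cI^2=0$, then $\cH^1=D_1(\cO_X)^\circ$.

{\rm (ii)} If $X$ is of finite type over a field $k$ and $\uX$ is smooth over $k$, then $\cH^2=(\Omega^1_X/d\cO_X)^\circ$ and there is an exact sequence
$$
0\to D_1(\cO_X)\to\cH^1\to\ker(d:\cI\to\Omega^1_X)\to0 .
$$
The last term vanishes if $\cI^2=0$, and also if $X$ is smooth over $k[t]/(t^m)$ and $\cI=(t)$.

{\rm (iii)} Under the hypotheses of \cite{unv}, the two regulators defined there are $\rho_1$ and $3\rho_2$.
\end{corollary}

Thus \"Unver's theorem holds as stated without local freeness, and for smooth deformations of every order. For a general nilpotent ideal it is false with the target $\rH^1(X,D_1(\cO_X))$, even if $\uX$ is the affine line (Example \ref{exD1}). The next corollary gives the comparison with the Chern character which is left open in \cite[\S7]{unv} for smooth schemes over $k[t]/(t^2)$.

\begin{corollary}\label{corK}
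Suppose that $X$ and $\uX$ are local complete intersections of finite type over a field of characteristic $0$. Then for every $n$ there is a natural isomorphism
$$
K_n(X,\uX)^{(2)}\simeq\rH^{4-n}(X,\Gamma_X^\circ(2)),
$$
which carries the Chern character with values in $\rH^{4-n}(X,\cD_X^\circ(2))$ to the map induced by the dilogarithm.
\end{corollary}

As in \cite{unv}, the coefficients are rational. In characteristic $p$ both complexes therefore vanish, and the schemes of interest beyond those over $\Q$ have mixed characteristic. The bound $32$ comes from \cite{mir}, and we do not claim that it is optimal. Some bound is necessary, and the theorem is false with integral coefficients (Examples \ref{exF2} and \ref{exZ}).

{\bf Notation.} Rings are commutative, and $M_\Q:=M\otimes_\Z\Q$. Bloch groups, $K$-groups, and tensor and exterior powers of groups of units are always tensored with $\Q$. Differentials, Andr\'e-Quillen homology $D_*$, cyclic homology $HC_*$ and negative cyclic homology $HN_*$ are taken over $\Q$. A superscript $(i)$ refers to the Adams or Hodge decomposition. We put $A^\flat:=\{a\in A: a(1-a)\in A^\times\}$ and $\uA:=A/I$. For a functor $F$, the kernel of $F(A)\to F(\uA)$ is written $F^\circ(A)$ or $F(A)^\circ$.

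\section{The infinitesimal weight two complexes}\label{complexes}

A {\it pair} $(A,I)$ is a local ring $A$, whose residue field has more than $32$ elements, together with a nil ideal $I$. Morphisms of pairs are local homomorphisms which respect the ideals. A pair is {\it essentially of finite type} if $A$ is a localization of a finitely generated $\Z$-algebra. In that case $I$ is nilpotent. Every pair is the filtered union of its subpairs $(A_0,I\cap A_0)$ which are essentially of finite type.

A {\it thickening} of $(A,I)$ is a morphism $(A',I')\to(A,I)$ such that $A'\to A$ is surjective with nilpotent kernel and $I'$ is the inverse image of $I$. Thus $A'/I'=\uA$.

\subsection{The Bloch complex}
The group $B_2(A)$ is the quotient of the vector space $\Q[A^\flat]$, with basis $[a]$, by the five-term relations
$$
[x]-[y]+[y/x]-[(1-x^{-1})/(1-y^{-1})]+[(1-x)/(1-y)],
$$
where $x,y,x/y\in A^\flat$. The Bloch complex is $\delta:B_2(A)\to\Lambda^2A^\times$, in degrees 1 and 2, with $\delta[a]=(1-a)\wedge a$. It maps onto the Bloch complex of $\uA$, with kernel
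$$
\Gamma^\circ(A,I):\quad B_2^\circ(A,I)\xrightarrow{\delta^\circ}(\Lambda^2A^\times)^\circ .
$$
The complex $\Gamma_X^\circ(2)$ is defined in the same way from the sheafified Bloch complexes of $X$ and $\uX$. Its stalk at $x$ is $\Gamma^\circ(\cO_{X,x},\cI_x)$.

Let $Z(A,I)$ be the kernel of $\Q[A^\flat]\to\Q[\uA^\flat]$. It is spanned by the elements $[a]-[b]$ with $a\equiv b$ modulo $I$. Generators and five-term relations lift along a surjection with nil kernel. Hence $Z(A,I)\to B_2^\circ(A,I)$ is surjective. Moreover, a thickening with kernel $M=\ker(A'\to A)$ gives an exact sequence
\begin{equation}\label{sesG}
0\to\Gamma^\circ(A',M)\to\Gamma^\circ(A',I')\to\Gamma^\circ(A,I)\to0 .
\end{equation}

\subsection{The Deligne-Vologodsky complex}\label{DV}
A {\it presentation} of a $\Q$-algebra $R$ is a surjection $P\to R$, where $P$ is a filtered colimit of smooth $\Q$-algebras. If $J$ is its kernel, let $\cD_P(R)$ be the complex
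$$
P/J^2\xrightarrow{d}\Omega^1_P/J\Omega^1_P
$$
in degrees 1 and 2. By the transitivity sequence, the subcomplex $J/J^2\to\Omega^1_P/J\Omega^1_P$ has kernel $D_1(R)$ and cokernel $\Omega^1_R$. This gives an exact sequence
\begin{equation}\label{five}
0\to D_1(R)\to\rH^1(\cD_P(R))\to R\xrightarrow{d}\Omega^1_R\to\rH^2(\cD_P(R))\to0 .
\end{equation}
Therefore a morphism between presentations of $R$ induces a quasi-isomorphism. Any two presentations map to their tensor product. So, as an object $\cD(R)$ of the derived category, the complex is independent of $P$ and functorial in $R$.

Let $(A,I)$ be a pair and $P$ a presentation of $A_\Q$. Let $\fa\supseteq J$ be the inverse image of $I_\Q$. The kernel of the surjection $\cD_P(A_\Q)\to\cD_P(\uA_\Q)$ is
$$
\cD_P(A,I):\quad \fa^2/J^2\xrightarrow{d}\fa\Omega^1_P/J\Omega^1_P=I_\Q\otimes_P\Omega^1_P .
$$
It is independent of $P$ in the same sense. We write
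$$
H(A,I):=\rH^1(\cD_P(A,I))=\ker\big(\rH^1(\cD(A_\Q))\to\rH^1(\cD(\uA_\Q))\big).
$$

The same formula defines $\cD_X^\circ(2)$, starting from any map of sheaves of $\Q$-algebras $\mathcal P\to\cO_X\otimes\Q$ which is a presentation on each stalk. If $X$ is closed in a smooth scheme $Y$ over a field of characteristic 0, one can take for $\mathcal P$ the inverse image of the sheaf $\cO_Y$. One then obtains the de Rham description of the crystalline complex of Vologodsky which is used in \cite[\S7]{unv}.

\subsection{Killing the first cohomology}
The following lemma is a variant of the standard argument that a function is integral over its Jacobian ideal \cite[\S7.1]{hs}.

\begin{lemma}\label{val}
Let $Q$ be a localization of $\Q[x_1,\dots,x_r]$ and $\fb\subseteq Q$ an ideal. There is a $c\geq0$ such that, for all $n\geq c$, the conditions $f\in\fb$ and $df\in\fb^n\Omega^1_Q$ imply $f\in\fb^{n-c}$.
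\end{lemma}

\begin{proof}
We may assume that $\fb$ and $f$ are non-zero. Let $Y$ be the normalization of the blow-up of $\fb$. It is proper and birational over ${\rm Spec}\,Q$, so $\rH^0(Y,\cO_Y)=Q$.

Let $v$ be the valuation of a component of the Cartier divisor defined by $\fb\cO_Y$. The completion of its valuation ring has the form $\kappa[[t]]$, with $\kappa$ a field of characteristic 0. The restriction of $d/dt$ is a derivation $Q\to\kappa[[t]]$, so $v(df/dt)\geq n\,v(\fb)$. Since $v(f)>0$, we have $v(f)=v(df/dt)+1>n\,v(\fb)$. As $Y$ is normal, this shows that $f\in\rH^0(Y,\fb^n\cO_Y)$.

By properness, $\bigoplus_n\rH^0(Y,\fb^n\cO_Y)$ is a finite module over the Rees algebra $\bigoplus_n\fb^n$. If it is generated in degrees at most $c$, then $\rH^0(Y,\fb^n\cO_Y)\subseteq\fb^{n-c}$ for $n\geq c$.
\end{proof}

\begin{proposition}\label{kill}
Every pair $(A,I)$ which is essentially of finite type has a thickening $(A',I')$, also essentially of finite type, such that $H(A',I')\to H(A,I)$ is zero.
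\end{proposition}

\begin{proof}
Write $A=Q/J$, where $Q$ is the localization of $\Z[x_1,\dots,x_r]$ at a prime. Let $\fb\subseteq Q$ be the inverse image of $I$, and choose $m\geq1$ with $\fb^m\subseteq J$. Let $c$ be the constant of Lemma \ref{val} for $\fb_\Q\subseteq Q_\Q$. Put $n=2m+c$, $A'=Q/\fb^n$ and $I'=\fb/\fb^n$.

We compute both groups with the presentation $Q_\Q$. An element of $H(A',I')$ is represented by some $f\in\fb_\Q^2$ with $df\in\fb_\Q^n\Omega^1_{Q_\Q}$. By the lemma, $f\in\fb_\Q^{2m}\subseteq J_\Q^2$. So its image in $H(A,I)\subseteq\fb_\Q^2/J_\Q^2$ is zero.
\end{proof}

\section{Regulator to the Deligne-Vologodsky complex}\label{reg}

\subsection{The group algebra of the units}
Fix a pair $(A,I)$. In this section $P=\Q[A^\times]$, and $P\to A_\Q$ sends $\g{u}$ to $u$. This is a presentation: a local ring is additively generated by its units, and the group algebra of a finitely generated abelian group is smooth over $\Q$. We have $\Omega^1_P=P\otimes A^\times$, with $d\g{u}=\g{u}\otimes u$. Hence $\cD_P(A,I)$ is the complex
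$$
\fa^2/J^2\xrightarrow{d}I_\Q\otimes A^\times .
$$

The logarithm is an isomorphism $(1+I)_\Q\to I_\Q$. For nilpotent $I$ this follows by filtering by the powers of $I$, and the general case is a filtered colimit. Writing $x\mapsto e^x$ for the inverse, we obtain an exact sequence of vector spaces
\begin{equation}\label{wedge}
0\to S^2_\Q(I_\Q)\to I_\Q\otimes A^\times\to(\Lambda^2A^\times)^\circ\to0,
\end{equation}
with the maps $x\cdot y\mapsto x\otimes e^y+y\otimes e^x$ and $x\otimes u\mapsto e^x\wedge u$.

The ideal $\fa/J^2$ of $P/J^2$ is nil. So for $u\in1+I$ we can define $\lambda(u):=\log\g{u}\in\fa/J^2$. This element lifts $\log u\in I_\Q$, and $d\lambda(u)=1\otimes u$. Let $N\subseteq\fa^2/J^2$ be the $\Q$-span of the products $\lambda(u)\lambda(v)$. Since $\lambda$ is a homomorphism, $N$ is a quotient of $S^2_\Q(I_\Q)$. The formula
$$
d(\lambda(u)\lambda(v))=\log u\otimes v+\log v\otimes u
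$$
then shows that $d$ maps $N$ isomorphically onto the first term of (\ref{wedge}). Dividing $\cD_P(A,I)$ by the acyclic subcomplex $N\to dN$, we obtain a complex
$$
C(A,I):\quad E(A,I):=(\fa^2/J^2)/N\xrightarrow{\partial}(\Lambda^2A^\times)^\circ
$$
and a natural quasi-isomorphism $\cD_P(A,I)\to C(A,I)$. In particular, $\ker(\partial)=H(A,I)$. Like $\Gamma^\circ$, the functor $C$ commutes with filtered colimits.

\begin{lemma}\label{sesC}
For a thickening with kernel $M$, the sequence
$$
0\to C(A',M)\to C(A',I')\to C(A,I)\to0
$$
is exact.
\end{lemma}

\begin{proof}
The composite factors through $C(A,0)=0$, so the sequence is a double complex. Let $P'=\Q[A'^\times]$. By the definitions, the sequence
$$
0\to\cD_{P'}(A',M)\to\cD_{P'}(A',I')\to\cD_{P'}(A,I)\to0
$$
is exact. It maps to our sequence by three quasi-isomorphisms. Hence the total complex of our sequence is acyclic. The row in degree 2 is exact by (\ref{sesG}), so the row in degree 1 is exact as well.
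\end{proof}

\subsection{The dilogarithm}
The local form of the main theorem is the following.

\begin{theorem}\label{local}
There is a unique map $\ell:B_2^\circ(A,I)\to E(A,I)$ which is natural in the pair and satisfies $\partial\circ\ell=\delta^\circ$. It sends $[a]-[b]$ to the class of $\ell(a,b)$, and it is bijective. Thus $(\ell,{\rm id})$ is an isomorphism of complexes $\Gamma^\circ(A,I)\to C(A,I)$.
\end{theorem}

This combines Propositions \ref{welldef}, \ref{surj} and \ref{inj} below.

We first explain (\ref{formula}). Let $a,b\in A^\flat$ be congruent modulo $I$, and put
$$
j_b:=\g{b}+\g{1-b}-1\in J .
$$
The element $1-\g{b}$ is a unit of $P/J^2$, because its image in $A_\Q$ is a unit. We expand
$$
\log\Big(\frac{1-z}{\g{1-b}}\Big)=-\frac{j_b}{\g{1-b}}+\log\Big(1-\frac{z-\g{b}}{1-\g{b}}\Big)
$$
and $1/z$ as power series in $z-\g{b}$ over $P/J^2$. We integrate their product term by term and substitute $z=\g{a}$. Since $\g{a}-\g{b}\in\fa$ and $j_b\in J$, the result is a finite sum which lies in $\fa^2/J^2$. The rules of calculus used below are identities of formal power series.

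\begin{lemma}\label{cocycle}
The rule $[a]-[b]\mapsto\ell(a,b)$ defines a natural linear map $\ell:Z(A,I)\to E(A,I)$ with $\partial\circ\ell=\delta$.
\end{lemma}

\begin{proof}
If $a$, $b$ and $c$ are congruent modulo $I$, then
$$
\ell(a,c)-\ell(a,b)-\ell(b,c)=\int_{\g{b}}^{\g{a}}\log\frac{\g{1-b}}{\g{1-c}}\,\frac{dz}{z}
=\lambda\Big(\frac{1-b}{1-c}\Big)\lambda\Big(\frac ab\Big)\in N .
$$
So the map is well defined. Differentiating with respect to the two endpoints and the parameter $\g{1-b}$ gives
\begin{align*}
d\ell(a,b)={}&\log\frac{1-\g{a}}{\g{1-b}}\;d\log\g{a}-\log\frac{1-\g{b}}{\g{1-b}}\;d\log\g{b}\\
&-\log\frac{\g{a}}{\g{b}}\;d\log\g{1-b}.
\end{align*}
The coefficients are taken modulo $J$, so this equals $\log\frac{1-a}{1-b}\otimes a-\log\frac ab\otimes(1-b)$. Therefore
$$
\partial\ell(a,b)=\frac{1-a}{1-b}\wedge a-\frac ab\wedge(1-b)=(1-a)\wedge a-(1-b)\wedge b .
$$
\end{proof}

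The kernel of $Z(A,I)\to B_2^\circ(A,I)$ contains the differences of congruent five-term relations. It also contains a lift of every linear dependence among the five-term relations of $\uA$. The next argument treats all of these at once. Lifting to a thicker ring in order to prove a functional equation is the method of \cite{unv1} and \cite[\S3]{unv}.

\begin{proposition}\label{welldef}
The map $\ell$ factors through $B_2^\circ(A,I)$. It is the only natural map $B_2^\circ\to E$ with $\partial\circ\ell=\delta^\circ$.
\end{proposition}

\begin{proof}
By naturality, we may assume that $(A,I)$ is essentially of finite type. Choose $(A',I')$ as in Proposition \ref{kill}.

Suppose that $\xi\in Z(A,I)$ is a linear combination of five-term relations. Lifting each of them, we obtain a combination $\xi'\in\Q[A'^\flat]$ of five-term relations which maps to $\xi$. As $A'/I'=\uA$, we have $\xi'\in Z(A',I')$. Now $\partial\ell(\xi')=\delta(\xi')=0$, so $\ell(\xi')\in H(A',I')$. Its image $\ell(\xi)$ is therefore zero.

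The difference of two natural maps as in the statement is a natural map $B_2^\circ\to H$. It vanishes on $(A,I)$, because $B_2^\circ(A',I')\to B_2^\circ(A,I)$ is surjective and $H(A',I')\to H(A,I)$ is zero.
\end{proof}

\subsection{Surjectivity of the regulator}
The elements $j_b$ lift the elements $b\otimes b+(1-b)\otimes(1-b)=dj_b$, which for a field appear in Cathelineau's complex \cite{cat1}.

\begin{lemma}\label{gen}
The ideal $J$ is generated by the $j_b$ with $b\in A^\flat$.
\end{lemma}

\begin{proof}
Let $T$ be the quotient of $\Z[A^\times]$ by the ideal generated by the $j_b$. It suffices to show that $T\to A$ is bijective. In $T$ we have $\g{u}+\g{v}=\g{u+v}$ whenever $u$, $v$ and $u+v$ are units.

For $a\in A$, put $\sigma(a)=\g{a+w}-\g{w}\in T$, where $w$ is chosen so that $w$ and $a+w$ are units. If $w'$ is a second choice and $w-w'$ is a unit, then
$$
\g{a+w}-\g{a+w'}=\g{w-w'}=\g{w}-\g{w'} .
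$$
If $w-w'$ is not a unit, we compare both with a third choice. So $\sigma$ is well defined. Choosing $w$ such that $w$, $a+w$ and $a+a'+w$ are units, we see that $\sigma(a+a')=\sigma(a)+\sigma(a')$. Finally, $\sigma(u)=\g{u}$ for a unit $u$. Hence $\sigma$ is inverse to $T\to A$.
\end{proof}

\begin{proposition}\label{surj}
The map $\ell:B_2^\circ(A,I)\to E(A,I)$ is surjective.
\end{proposition}

\begin{proof}
Let $b\in A^\flat$, $u\in1+I$ and $q\in\Z$. The substitution $z=\g{b}e^s$ gives
$$
\ell(bu^q,b)=\int_0^{q\lambda(u)}\log\Big(\frac{1-\g{b}e^s}{\g{1-b}}\Big)\,ds .
$$
This is a polynomial in $q$, so the classes of all its coefficients lie in the image of $\ell$. In terms of the $A_\Q$-module structure of $J/J^2$, the coefficient of $q$ is
$$
-\lambda(u)\frac{j_b}{\g{1-b}}=-\frac{\log u}{1-b}\cdot j_b .
$$
The elements $\log u$ span $I_\Q$. By Lemma \ref{gen}, the image of $\ell$ therefore contains the image of $I_\Q\cdot(J/J^2)=\fa J/J^2$. Finally, $\fa/J^2$ is spanned by $J/J^2$ and the $\lambda(u)$, so that $\fa^2/J^2=\fa J/J^2+N$.
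\end{proof}

\section{Cyclic homology and the Bloch group}\label{cyc}

We show in this section that the thickening of Proposition \ref{kill} also kills $\ker(\delta^\circ)$, and deduce that $\ell$ is injective.

\subsection{Comparison of cyclic homology and the Deligne-Vologodsky complex}
Let $R$ be a $\Q$-algebra and $P_\bullet\to R$ its standard simplicial resolution by polynomial algebras. Let $L\Omega_R^{\leq1}$ be the total complex of $P_\bullet\to\Omega^1_{P_\bullet}$, with $P_0$ in degree 0. The weight one summand of the cyclic complex of $R$ is naturally quasi-isomorphic to $L\Omega^{\leq1}_R[2]$. This follows from the smooth case \cite[\S4.6]{lod}, applied to each $P_n$. Thus
$$
HC_n^{(1)}(R)=\rH^{2-n}(L\Omega_R^{\leq1}).
$$

\begin{lemma}\label{derived}
There is a natural map $L\Omega_R^{\leq1}[-1]\to\cD(R)$ which is an isomorphism on cohomology in positive degrees. In particular, $HC_2^{(1)}(R)=\rH^1(\cD(R))$. Moreover, $HC_n^{(1)}(R)=D_{n-1}(R)$ for $n\geq3$.
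\end{lemma}

\begin{proof}
Let $J_n=\ker(P_n\to R)$. All structure maps of the simplicial complex $\cD_{P_\bullet}(R)$ are quasi-isomorphisms, so its total complex represents $\cD(R)$. The complex $L\Omega_R^{\leq1}[-1]$ maps onto this total complex. The kernel is the total complex of $J_\bullet^2\to J_\bullet\Omega^1_{P_\bullet}$, with $J_0^2$ in degree 1.

The simplicial module $J_\bullet\Omega^1_{P_\bullet}=J_\bullet\otimes_{P_\bullet}\Omega^1_{P_\bullet}$ is acyclic, because $J_\bullet$ is acyclic and each $\Omega^1_{P_n}$ is free. Also $\pi_0(J_\bullet^2)=0$. Indeed, given $x,y\in J_0$, choose $z\in J_1$ with faces $x$ and $0$. Then $z\cdot s_0(y)\in J_1^2$ has faces $xy$ and $0$. So the kernel has no cohomology in positive degrees, which proves the first assertion.

The last assertion follows from the triangle $\mathbb L_R[-1]\to L\Omega_R^{\leq1}\to R$, where $\mathbb L_R$ is the cotangent complex.
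\end{proof}

\subsection{Review of the results from $K$-theory}\label{review}
We use four known theorems. Recall that $K$-theory is taken with rational coefficients. By a symbol we mean a product $\{u,v,w\}\in K_3(A)$ of three units.

\smallskip
(K1) Let $A$ be a local ring whose residue field has more than $32$ elements. There is a natural surjection $s:K_3(A)\to\ker(\delta)$, whose kernel is spanned by the symbols. See \cite{sus} for infinite fields and \cite[Theorem 6.1]{mir} in general.

(K2) For every local ring $A$, the eigenspace $K_3(A)^{(3)}$ is spanned by the symbols. See \cite{ns} for infinite residue fields and \cite[Proposition 10 and Theorem 13]{kerz} in general.

(K3) For a nilpotent ideal $I$ in a ring $A$, the Chern character and Connes' operator induce isomorphisms \cite{good}
$$
K_n(A,I)\xrightarrow{\ ch\ }HN_n(A_\Q,I_\Q)\xleftarrow{\ B\ }HC_{n-1}(A_\Q,I_\Q).
$$
They identify $K_n(A,I)^{(i)}$ with $HC^{(i-1)}_{n-1}(A_\Q,I_\Q)$ \cite{cat2,chw}. The same holds for a nilpotent ideal on a scheme of finite type over a field of characteristic 0 \cite{chw}.

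(K4) The fiber $K^{\rm inf}(Y)$ of $ch:K(Y)\to HN(Y_\Q)$ satisfies cdh descent on noetherian schemes of finite dimension. See \cite{chsw} in characteristic 0 and \cite[Theorem E]{lt} in general.

\subsection{Injectivity of the regulator}

\begin{lemma}\label{cdh}
Let $R$ be a localization of a finitely generated $\Z$-algebra. Then the image of $B:HC_3^{(1)}(R_\Q)\to HN_4(R_\Q)$ is contained in the image of $ch:K_4(R)\to HN_4(R_\Q)$.
\end{lemma}

\begin{proof}
Let $F$ be the presheaf of spectra $Y\mapsto HC^{(1)}(Y_\Q)$ on $R$-schemes of finite type. Composing $B$ with the boundary map gives a morphism $F\to K^{\rm inf}$. We have to show that it is zero on $\pi_3F({\rm Spec}\,R)$. By (K4), it factors through the cdh hypercohomology $F_{\rm cdh}$ of $F$. So it suffices to prove that $\pi_3F_{\rm cdh}({\rm Spec}\,R)=0$.

Every $Y$ has a cdh cover by schemes ${\rm Spec}\,S$ with $S_\Q$ regular or zero. To see this, we use noetherian induction and assume that $Y$ is integral with $Y_\Q\neq\emptyset$. By Hironaka's theorem, $Y_\Q$ is resolved by blowing up a nowhere dense closed subscheme. Let $W$ be the closure of this subscheme in $Y$. Then $W$ and the blow-up of $Y$ along $W$ form a cdh cover, and the induction hypothesis applies to $W$.

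For such an $S$ and $q\geq3$, Lemma \ref{derived} gives $\pi_qF({\rm Spec}\,S)=D_{q-1}(S_\Q)=0$. Hence the cdh sheaf $\tilde\pi_q$ associated to $\pi_qF$ vanishes for $q\geq3$. The descent spectral sequence
$$
\rH^p_{\rm cdh}({\rm Spec}\,R,\tilde\pi_q)\Rightarrow\pi_{q-p}F_{\rm cdh}({\rm Spec}\,R)
$$
converges, because the cdh cohomological dimension is finite \cite{voe}. It gives the required vanishing.
\end{proof}

\begin{proposition}\label{killB}
Let $(A',I')\to(A,I)$ be as in Proposition \ref{kill}. Then every $\xi'\in B_2^\circ(A',I')$ with $\delta^\circ(\xi')=0$ maps to zero in $B_2^\circ(A,I)$.
\end{proposition}

\begin{proof}
By (K1), $\xi'=s(z)$ for some $z\in K_3(A')$, and the image of $z$ in $K_3(\uA)$ is a combination of symbols. Symbols lift to $A'$. After subtracting such lifts, we may assume that $z$ is the image of some $y\in K_3(A',I')$.

We have $HC_2=HC_2^{(1)}\oplus HC_2^{(2)}$, so by (K3) the element $y$ has components only in weights 2 and 3. By (K1) and (K2), the component of weight 3 does not contribute to $\xi'$. We may therefore assume that $y$ corresponds to an element $h'\in HC_2^{(1)}(A'_\Q,I'_\Q)$. Let $h\in HC_2^{(1)}(A_\Q,I_\Q)$ be the image of $h'$.

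By Lemma \ref{derived}, the image of $h'$ in $HC_2^{(1)}(A'_\Q)$ lies in $H(A',I')$. By the choice of the thickening, $h$ therefore maps to zero in $HC_2^{(1)}(A_\Q)$. So $h$ is the boundary of some $w\in HC_3^{(1)}(\uA_\Q)$. By Lemma \ref{cdh}, $B(w)=ch(x)$ for some $x\in K_4(\uA)$.

Both $ch$ and $B$ commute with boundary maps, up to sign. By (K3), the image of $y$ in $K_3(A,I)$ is thus the boundary of $\pm x$. It follows that $z$ maps to zero in $K_3(A)$. Since $s$ is natural, $\xi'$ maps to zero in $B_2(A)$.
\end{proof}

\begin{proposition}\label{inj}
The map $\ell:B_2^\circ(A,I)\to E(A,I)$ is injective.
\end{proposition}

\begin{proof}
Both sides commute with filtered colimits, so we may assume that $(A,I)$ is essentially of finite type. Choose $(A',I')$ as in Proposition \ref{kill}, and let $M=\ker(A'\to A)$.

Suppose that $\ell(\xi)=0$, and lift $\xi$ to $\xi'\in B_2^\circ(A',I')$. By Lemma \ref{sesC}, $\ell(\xi')$ lies in $E(A',M)$. By Proposition \ref{surj}, it equals $\ell(\eta)$ for some $\eta\in B_2^\circ(A',M)$. Then $\xi'-\eta$ is another lift of $\xi$, and $\delta^\circ(\xi'-\eta)=\partial\ell(\xi'-\eta)=0$. Proposition \ref{killB} shows that $\xi=0$.
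\end{proof}

This completes the proof of Theorem \ref{local}.

\section{Regulator map and the proof of the theorem}

\subsection{The global regulator}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal P$ be the sheaf associated to $U\mapsto\Q[\cO_X(U)^\times]$. Its stalks are the group algebras of \S\ref{reg}, so we may use it to represent $\cD_X^\circ(2)$. The products $\lambda(u)\lambda(v)$, for local sections $u$ and $v$ of $1+\cI$, and their differentials span an acyclic subcomplex. Let $\mathcal C_X$ be the quotient. Its stalks are the complexes $C(\cO_{X,x},\cI_x)$.

Formula (\ref{formula}) makes sense for local sections $a$ and $b$, since the series is locally finite. The sections $[a]-[b]$ generate the sheaf $B_2^\circ(\cO_X)$, and the relations among them can be checked on stalks. Theorem \ref{local} therefore gives an isomorphism of complexes of sheaves $\Gamma_X^\circ(2)\to\mathcal C_X$. Together with the quotient map, we obtain quasi-isomorphisms
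$$
\Gamma_X^\circ(2)\xrightarrow{(\ell,{\rm id})}\mathcal C_X\longleftarrow\cD_X^\circ(2).
$$
Both commute with pull-back along any morphism $X'\to X$ which maps $\uX'$ to $\uX$.

They identify $\ker(\delta^\circ)$ with $\cH^1$ and ${\rm coker}(\delta^\circ)$ with $\cH^2$. We let $\rho_1$ be the map induced by the surjection in
$$
0\to F\Gamma_X^\circ(2)\to\Gamma_X^\circ(2)\to\cH^2[-2]\to0 .
$$
The long exact sequence shows that $\ker(\rho_1)=\rH^2(X,F\Gamma_X^\circ(2))$. The inclusion $\ker(\delta^\circ)[-1]\to F\Gamma_X^\circ(2)$ is a quasi-isomorphism, and we let $\rho_2$ be the resulting isomorphism
$$
\rH^2(X,F\Gamma_X^\circ(2))=\rH^1(X,\ker(\delta^\circ))\xrightarrow{\ \ell\ }\rH^1(X,\cH^1).
$$
\end{proof}

\subsection{Comparison with the regulator to Andr\'e-Quillen homology}

\begin{proof}[Proof of Corollary \ref{corAQ}]
The maps in question come from (\ref{five}), so we can work on a stalk $(A,I)$.

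(i) Here $\fa^2\subseteq J$, and $\fa^2/J^2$ is the kernel of $J/J^2\to\fa/\fa^2$. Taking the kernel of $d$ gives $H(A,I)=\ker(D_1(A)\to D_1(\uA))$.

(ii) By smoothness, $A\to\uA$ has a ring-theoretic section and $D_1(\uA)=0$. The sequence (\ref{five}) for $\uA$ is then a direct summand of the one for $A$. The complementary summand is
$$
0\to D_1(A)\to H(A,I)\to I\xrightarrow{d}(\Omega^1_A)^\circ\to\rH^2(\cD_P(A,I))\to0,
$$
which gives the description of $\cH^1$ and $\cH^2$.

In the two special cases, $A$ is isomorphic to $\uA\oplus I$ or to $\uA[t]/(t^m)$. It is thus graded, and $I$ is its part of positive degree. The derivation which multiplies a homogeneous element by its degree is injective on $I$. Hence so is $d$.

(iii) By (\ref{wedge}), $\rho_1$ is induced by $u\wedge v\mapsto\log(u)\,dv/v$, for $u\in1+I$. This is the map of \cite{unv}.

For $\rho_2$, use a splitting $\tau$ to write $A=\uA\oplus I$, with $I$ free. The symmetric algebra $S=S^\bullet_{\uA}I$ is a presentation of $A$, with kernel $S^{\geq2}$, and it gives $D_1(A)=S^3I\subseteq S/S^{\geq4}$. By \cite[\S3 and \S6]{unv}, the second regulator defined there is induced by the restriction to $\ker(\delta^\circ)$ of
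$$
\ell i_{2,\tau}([a+\alpha])=-\frac{\alpha^3}{2a^2(1-a)^2}\qquad(a\in\uA^\flat,\ \alpha\in I).
$$

Define a ring homomorphism $\phi:P=\Q[A^\times]\to S/S^{\geq4}$ by $\g{a(1+\alpha)}\mapsto a\exp(\alpha)$. It is compatible with the maps to $A$, so it kills $J^2$. For the same reason, the map $p\otimes f\mapsto\phi(p)f$ on $P\otimes S$ kills the square of the kernel of $P\otimes S\to A$. It follows that $\phi$ restricts on $H(A,I)$ to the canonical identification with $S^3I$.

As $\phi(\lambda(1+\alpha))=\alpha$, we have $\phi(N)\subseteq S^2I$. So the cubic component of $\phi$ defines a map $\phi_3:E(A,I)\to S^3I$ which extends this identification. Finally,
$$
\phi(\ell(a+\alpha,a))=\int_0^{\alpha/a}\log\Big(\frac{1-ae^s}{1-a}\Big)ds=-\frac{\alpha^2}{2a(1-a)}-\frac{\alpha^3}{6a^2(1-a)^2}.
$$
The elements $[a+\alpha]-[a]$ span $B_2^\circ(A,I)$. Therefore $\ell i_{2,\tau}=3\,\phi_3\circ\ell$ on this group, which proves the claim.
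\end{proof}

\subsection{Comparison with $K$-theory}

\begin{proof}[Proof of Corollary \ref{corK}]
By (K3), the Chern character identifies $K_n(X,\uX)^{(2)}$ with $HC^{(1)}_{n-1}(X,\uX)$. This is the hypercohomology in degree $4-n$ of the fiber of
$$
L\Omega_X^{\leq1}[-1]\to L\Omega_{\uX}^{\leq1}[-1].
$$
A field of characteristic 0 is a filtered colimit of smooth $\Q$-algebras. So the hypothesis implies that $D_i(\cO_X)=D_i(\cO_{\uX})=0$ for $i\geq2$. By Lemma \ref{derived}, the above fiber maps quasi-isomorphically to $\cD_X^\circ(2)$. Hence the Chern character $K_n(X,\uX)^{(2)}\to\rH^{4-n}(X,\cD_X^\circ(2))$ is an isomorphism. We compose it with the inverse of the isomorphism of Theorem \ref{main}.
\end{proof}

\begin{remark*}
Under the hypotheses of \cite{unv}, the two maps $\ell\circ s$ and $ch$ from $K_3(A,I)^{(2)}$ to $S^3I$ agree up to a universal non-zero rational factor. Indeed, $ch$ is an isomorphism and $S^3I$ is spanned by cubes, so naturality reduces us to $A=\Q[t]/(t^2)$. There both maps are surjections between one-dimensional spaces. We do not prove this for general pairs. The arguments above use only the properties of $s$ stated in (K1).
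\end{remark*}

\section{Examples}

The first two examples show that both targets in \cite{unv} have to be changed in the general case. The last two concern the remaining restrictions in Theorem \ref{main}.

\begin{example}\label{exD1}
As is well known, a singularity which is not quasi-homogeneous gives a non-zero nilpotent function with zero differential. Let $f=x^5+y^5+x^3y^3$, and let $R=\Q[[x,y]]/(f_x,f_y)$, with maximal ideal $\mathfrak m$. The initial forms of $f_x$ and $f_y$ form a regular sequence, so the associated graded ring of $R$ is $\Q[x,y]/(x^4,y^4)$. In $R$ we therefore have $5f=-x^3y^3\neq0$. So $V:=\ker(d:\mathfrak m\to\Omega^1_R)$ is non-zero.

Let $X$ be the spectrum of the subring
$$
\Q[t]\oplus\big(t(t-1)\Q[t]\otimes\mathfrak m\big)\subseteq R[t],
$$
and let $\uX={\rm Spec}\,\Q[t]$. Let $j$ be the inclusion of the complement of $\{0,1\}$. On this open set, $\mathcal V:=\ker(d:\cI\to\Omega^1_X)$ is the constant sheaf $V$. Since $\cI$ is torsion-free over $\Q[t]$, a germ of $\mathcal V$ at $0$ or $1$ is a constant which is divisible by $t(t-1)$, and hence is zero. Thus $\mathcal V=j_!V$, and $\rH^1(X,\mathcal V)={\rm coker}(V\to V^2)\simeq V$.

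The sheaf $D_1(\cO_X)$ is quasi-coherent and $X$ is affine. By Theorem \ref{main} and Corollary \ref{corAQ}(ii), we obtain
$$
\ker(\rho_1)\simeq V\neq0,\qquad\text{whereas}\qquad \rH^1(X,D_1(\cO_X))=0 .
$$
\end{example}

\begin{example}
Let $A=\Q[t]/(t^3)$ and $I=(t^2)$. With $P=\Q[t]$, the complex $\cD_P(A,I)$ is the zero map $(t^4)/(t^6)\to\Q\,t^2dt$. So ${\rm coker}(\delta^\circ)$ is one-dimensional, although $\Omega^1_A/dA=0$. For singular $\uX$, one therefore cannot replace $\cH^2$ by $(\Omega^1_X/d\cO_X)^\circ$.
\end{example}

\begin{example}\label{exF2}
Let $A=\Z_{(2)}[t]/(t^2)$ and $I=(t)$. Then $A^\flat$ is empty and $B_2(A)=0$. But the Deligne-Vologodsky complex has first cohomology $\Q\,t^3$. So Theorem \ref{main} needs a hypothesis on the residue fields.
\end{example}

\begin{example}\label{exZ}
Let $p$ be an odd prime, $R=\mathbb F_p[t]/(t^{p+1})$, $A=R((x))$ and $I=(t)$. The residue field of $A$ is infinite. The residue map $K_2(A)\to R^\times$ on integral $K$-groups sends $\{1+t,x\}$ to $(1+t)^{\pm1}$, which has order $p^2$. Hence the class of $(1+t)\wedge x$ in the second cohomology of the integral infinitesimal Bloch complex is not killed by $p$. On the other hand, if the complex of \S\ref{DV} is formed from a presentation over $\Z$, its term of degree 2 is an $A$-module, and is killed by $p$. So the two integral complexes are not quasi-isomorphic.
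\end{example}

\end{document}
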